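\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\operatorname{avg}}
\allowdisplaybreaks

\title{Projected Damped Extragradient Methods with Zero-Sum Complexity for Monotone General-Sum Games}
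\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the gradient complexity of $L$-smooth, strongly monotone games whose players have different moduli of strong monotonicity. Let $\nu\le\mu$ be the two smallest moduli. Two-player zero-sum games have complexity $\Theta(L(\mu\nu)^{-1/2}\log(1/\eps))$, whereas the known bounds for general-sum games are larger by a power of $\mu/\nu$. We show that this gap is not intrinsic. A projected damped extragradient method with a corrected proximal center solves every such game, with convex constraints and any number of players, in $O(L(\mu\nu)^{-1/2}\log(2\mu/(\nu\eps)))$ gradient calls. This matches the zero-sum lower bound up to an absolute constant for small $\eps$. The method uses the full gradient of one player's cost. If each player reveals only the gradient in its own variable, a recursive method attains the same bound up to logarithms and a factor $(\mu/\nu)^{o(1)}$. Both results rest on one inequality: monotonicity forces the non-zero-sum part of a game to vary slowly relative to an associated zero-sum game.
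\end{abstract}

\section{Introduction}

We consider the equilibrium problem
\begin{equation}\label{eq:problem}
0\in F(z^\star)+N_\Z(z^\star),\qquad
F(x,y):=\bigl(A(x,y),\nabla_yf(x,y)\bigr),\qquad \Z:=\X\times\Y,
\end{equation}
where $\X$ and $\Y$ are closed and convex. One player chooses $y$ to minimize $f$. The vector $x$ collects the strategies of the other players, and $A$ collects their gradients. The operator $F$ is strongly monotone with modulus $\mu$ in $x$ and modulus $\nu\le\mu$ in $y$. Monotone games go back to Rosen~\cite{rosen} and include standard models of competition and resource allocation~\cite{fp}. Unequal moduli arise whenever one player is regularized much less than the others.

For zero-sum games, where $A=-\nabla_xf$, the complexity is known. Zhang, Hong and Zhang~\cite{zhz} and Ibrahim et al.~\cite{ibrahim} proved lower bounds of order $L(\mu\nu)^{-1/2}\log(1/\eps)$. Lin, Jin and Jordan~\cite{ljj} and Wang and Li~\cite{wangli} reached this order up to logarithms, and Kovalev and Gasnikov~\cite{kg} removed the logarithms. Recent work treats single-loop implementations~\cite{zx} and multiblock saddle problems~\cite{nguyen}. All these methods rely on a saddle function shared by the two sides.

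For general-sum games, extragradient-type methods need $O((L/\nu)\log(1/\eps))$ calls~\cite{tseng,ns}. Luo, Stich and Chatterjee~\cite{lsc} drew attention to the gap between this bound and the zero-sum bound. They assume that the average of the two costs is jointly convex and $\delta$-smooth, linearize it, and solve a sequence of zero-sum games. Their complexity is
\[
\widetilde O\Bigl(\frac{L}{\sqrt{\mu\nu}}+\frac L\nu\min\Bigl\{1,\sqrt{\delta/\mu}\Bigr\}\Bigr).
\]
It has the zero-sum order when $\delta=O(\nu)$ and gives no improvement when $\delta\ge\mu$. Another route is the accelerated block decomposition of He and Monteiro~\cite{hm}. In a norm weighted by the moduli, it takes about $L/\sqrt{\mu\nu}$ outer steps, each with a subproblem of condition number $\sqrt{\mu/\nu}$. By this count, which is ours, it still loses a factor $(\mu/\nu)^{1/4}$. These results leave the following question open.
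\begin{quote}
Are monotone general-sum games harder for first-order methods than zero-sum games with the same smoothness and the same moduli?
\end{quote}

We show that they are not. Our starting point is the projected damped extragradient method that Zhang, Zhang, Xu and Dai~\cite{spde} use for nonconvex--concave minimax problems; see also~\cite{zxs} and, for the moving center, \cite{smoothed}. In that method a proximal term makes one block strongly curved, and this curvature pays for momentum in the other block. An energy built from residuals then survives changes of the proximal center. No convexity is needed in the first block. We can therefore run the method on the cost $f$ alone, as though the other players wanted to maximize it. The error in this fiction is the \emph{defect} $c:=A+\nabla_xf$. Our main observation is that monotonicity bounds the variation of $c$ by the quantity that the method dissipates. The defect can then be absorbed into the moving center at a constant-factor cost.

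\paragraph{Contributions.}
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \textbf{Optimal complexity.} With access to $A$ and $\nabla f$, Algorithm~\ref{alg:main} solves~\eqref{eq:problem} in $O(L(\mu\nu)^{-1/2}\log(2\mu/(\nu\eps)))$ calls (Theorem~\ref{thm:main}). The game need not be close to zero-sum, and the sum of the costs need not be convex.
\item \textbf{Own gradients only.} With access to $F$ alone, Algorithm~\ref{alg:rec} gives the same bound up to logarithms and a factor $(\mu/\nu)^{o(1)}$ (Theorem~\ref{thm:rec}).
\item \textbf{Many players and zero moduli.} For any number of players, the two smallest moduli determine the complexity (Corollary~\ref{cor:many}). If only $\mu$ is positive, the equilibrium gap falls below $\eps$ in $\widetilde O(\eps^{-1/2})$ calls (Corollary~\ref{cor:flat}).
\end{enumerate}
Table~\ref{tab} compares these bounds with earlier ones.

Several ingredients are borrowed. Lemmas~\ref{lem:energy}, \ref{lem:descent} and~\ref{lem:move} adapt Lemmas~3--5 of~\cite{spde}, and we prove them in the form needed here. The reduction of a game to zero-sum subproblems appears in~\cite{lsc}, with a different splitting. Our outer update is an averaged hybrid proximal extragradient step~\cite{ss,ms}, taken in a weighted norm as in~\cite{kg}. The lagged estimate of $c$ follows the idea of Popov~\cite{popov}. Algorithm~\ref{alg:rec} nests accelerated proximal steps~\cite{catalyst}; a recursion with a similar subpolynomial overhead was used for quadratic saddle problems in~\cite{wangli}. What is new is the defect inequality (Lemma~\ref{lem:defect}) and its use in the two algorithms.

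\begin{table}[t]
\centering\small
\caption{Oracle calls for $\nu\le\mu$, with logarithmic factors omitted. The oracle $F$ returns each player's own gradient, and ``full'' also returns cross gradients.}\label{tab}
\begin{tabular}{@{}llcl@{}}
\toprule
Method & Games & Oracle & Complexity\\
\midrule
Lower bound~\cite{zhz,ibrahim} & zero-sum & full & $L/\sqrt{\mu\nu}$\\
FOAM~\cite{kg} & zero-sum & full & $L/\sqrt{\mu\nu}$\\
\midrule
Extragradient~\cite{tseng} & general-sum & $F$ & $L/\nu$\\
Block decomposition~\cite{hm}, reweighted & general-sum & $F$ & $(L/\sqrt{\mu\nu})(\mu/\nu)^{1/4}$\\
Coupling linearization~\cite{lsc} & near-zero-sum & full & $L/\sqrt{\mu\nu}+(L/\nu)\min\{1,\sqrt{\delta/\mu}\}$\\
\textbf{Algorithm~\ref{alg:main}} & general-sum & full & $L/\sqrt{\mu\nu}$\\
\textbf{Algorithm~\ref{alg:rec}} & general-sum & $F$ & $(L/\sqrt{\mu\nu})(\mu/\nu)^{o(1)}$\\
\bottomrule
\end{tabular}
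\end{table}

\paragraph{Notation and Organization.}
We write $z=(x,y)$, and subscripts $x,y$ select the blocks of other vectors. The symbols $\Pi_\Z$ and $N_\Z$ stand for Euclidean projection and the normal cone. The relation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$. Section~\ref{sec:prelim} states the assumptions and proves the defect inequality. Sections~\ref{sec:main} and~\ref{sec:rec} analyze the two algorithms. Section~\ref{sec:further} gives the lower bound and the corollaries.

\section{Preliminaries and the defect inequality}\label{sec:prelim}

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\X\subseteq\R^{d_x}$ and $\Y\subseteq\R^{d_y}$ are closed convex sets with nonempty interior.
\item $f$ is continuously differentiable near $\Z$. The maps $A$ and $\nabla f$ are $L$-Lipschitz on $\Z$.
\item There are $0<\nu\le\mu\le L$ such that, for all $z,z'\in\Z$,
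\begin{equation}\label{eq:mono}
\ip{F(z)-F(z')}{z-z'}\ge\mu\norm{x-x'}^2+\nu\norm{y-y'}^2 .
\end{equation}
\end{enumerate}
\end{assumption}

Sets such as simplices are covered by working in their affine hulls and projecting $A$ and $\nabla f$ onto the corresponding subspaces. The map $A$ need not be a gradient. The games of~\cite{lsc} satisfy~\eqref{eq:mono}, after exchanging the players if necessary. Under Assumption~\ref{ass}, the function $f(x,\cdot)$ is convex, $F$ is $2L$-Lipschitz, and~\eqref{eq:problem} has a unique solution~\cite{fp}.

\paragraph{Oracles and accuracy.}
At $z\in\Z$, a \emph{full call} returns $A(z)$ and $\nabla f(z)$. An \emph{$F$-call} returns only $F(z)$. Given $z_{\rm in}\in\Z$ and $\eps\in(0,1)$, we seek a point $z_{\rm out}$ with
\begin{equation}\label{eq:goal}
\norm{z_{\rm out}-z^\star}\le\eps\norm{z_{\rm in}-z^\star}.
\end{equation}

\paragraph{Normalization.}
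Multiplying $A$ and $f$ by one positive number changes neither $z^\star$ nor the ratios of $L,\mu,\nu$. In Sections~\ref{sec:prelim}--\ref{sec:rec} we therefore assume $L\le1/100$. For $\lambda\in(0,1]$, put
\[
M_\lambda:=\operatorname{diag}(I,\lambda I),\qquad
\norm z_\lambda^2:=\norm x^2+\lambda\norm y^2,\qquad \tau:=\nu/\mu .
\]
The right side of~\eqref{eq:mono} is then $\mu\norm{z-z'}_\tau^2$.

\paragraph{An associated zero-sum game.}
We split the operator as
\[
F=B+(c,0),\qquad B:=(-\nabla_xf,\nabla_yf),\qquad c:=A+\nabla_xf .
\]
For a center $u\in\R^{d_x+d_y}$ and a weight $\lambda\in(0,1]$, define
\[
G_u(z):=f(z)-\tfrac12\norm{x-u_x}^2+\tfrac\lambda2\norm{y-u_y}^2,\qquad
T_u(z):=B(z)+M_\lambda(z-u).
\]
Thus $T_u=(-\nabla_xG_u,\nabla_yG_u)$. The function $G_u$ is $(1-L)$-strongly concave in $x$ and $\lambda$-strongly convex in $y$. Consequently,
\begin{equation}\label{eq:Tmono}
\ip{T_u(z)-T_u(z')}{z-z'}\ge(1-L)\norm{x-x'}^2+\lambda\norm{y-y'}^2 .
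\end{equation}
Let $\hat z_\lambda(u)$ be the unique saddle point of $G_u$ on $\Z$. It is characterized by $-T_u(\hat z_\lambda(u))\in N_\Z(\hat z_\lambda(u))$.

The Lipschitz bound controls the variation of $c$ by $\norm{y-y'}$, which is much weaker than we need when $\lambda$ is small. The next lemma gives a bound that is uniform in $\lambda$.

\begin{lemma}[Defect inequality]\label{lem:defect}
For all $z,z'\in\Z$, all $u$ and all $\lambda\in(0,1]$,
\begin{equation}\label{eq:defect}
\norm{c(z)-c(z')}^2\le8L\ip{T_u(z)-T_u(z')}{z-z'} .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $A$ and $f$ are smooth near the segment $[z',z]$ and that this segment lies in the interior of $\Z$. Put $h=z-z'$. In this proof, subscripts on $A$, $f$ and $c$ denote derivatives at a point of the segment. Since $c_y=A_y+f_{xy}$, monotonicity of $F$ in the direction $(s,h_y)$ gives
\[
0\le\ip{A_xs}{s}+\ip{c_yh_y}{s}+\ip{f_{yy}h_y}{h_y}\qquad\text{for every }s\in\R^{d_x}.
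\]
Choose $s=-c_yh_y/(2L)$ and use $\norm{A_x}\le L$. This yields $\norm{c_yh_y}^2\le4L\ip{f_{yy}h_y}{h_y}$.

The mixed derivatives cancel in the quadratic form of the Jacobian $B'$, so
\[
\ip{B'h}{h}=\ip{f_{yy}h_y}{h_y}-\ip{f_{xx}h_x}{h_x}\ge\ip{f_{yy}h_y}{h_y}-L\norm{h_x}^2 .
\]
Because $\norm{c_x}\le2L$ and $2L\le1$, we obtain
\[
\norm{c'h}^2\le8L^2\norm{h_x}^2+8L\ip{f_{yy}h_y}{h_y}
\le8L\bigl(\ip{B'h}{h}+\norm h_\lambda^2\bigr).
\]
Integration along the segment and Jensen's inequality give~\eqref{eq:defect}.

For general $A,f$ and interior points $z,z'$, convolve $A$ and $f$ with a smooth probability density of small support. Near the segment, this preserves monotonicity and the Lipschitz constants. Let the support shrink to a point. Boundary points follow by continuity.
\end{proof}

\begin{lemma}\label{lem:sens}
For centers $u,u'$, the points $\hat z=\hat z_\lambda(u)$ and $\hat z'=\hat z_\lambda(u')$ satisfy
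\[
\norm{\hat z'-\hat z}_\lambda\le\frac{\norm{u'-u}_\lambda}{1-L},\qquad
\norm{c(\hat z')-c(\hat z)}\le3\sqrt L\,\norm{u'-u}_\lambda .
\]
\end{lemma}
\begin{proof}
Monotonicity of $N_\Z$ and the identity $T_{u'}=T_u-M_\lambda(u'-u)$ give
\[
\ip{T_u(\hat z')-T_u(\hat z)}{\hat z'-\hat z}\le\norm{u'-u}_\lambda\norm{\hat z'-\hat z}_\lambda .
\]
The first bound follows from~\eqref{eq:Tmono}. The second follows from~\eqref{eq:defect} and $8/(1-L)\le9$.
\end{proof}

\section{A projected damped extragradient method for games}\label{sec:main}

In this section $\lambda=\tau$. We write $M=M_\tau$, $\hat z(u)=\hat z_\tau(u)$, and $\norm r_*^2=\ip{r}{M^{-1}r}$ for the dual norm.

\paragraph{The corrected center.}
The method keeps an anchor $\zeta$ and an estimate $p$ of the defect. It uses the center $u=\zeta-(p,0)$, for which
\begin{equation}\label{eq:split}
F(z)=T_u(z)+M(\zeta-z)+(c(z)-p,0).
\end{equation}
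If $p$ were equal to $c(\hat z(u))$, the saddle point $\hat z(u)$ would be an exact proximal step from $\zeta$ for the original game. We instead take $p$ from the previous epoch.

\paragraph{The inner iteration.}
A \emph{state} is a triple $w=(z,\xi,v)$ with $z\in\Z$, $\xi\in N_\Z(z)$ and momentum $v\in\R^{d_y}$. Each epoch performs $n$ damped extragradient steps with
\[
\gamma:=\frac{\sqrt\tau}8,\qquad \alpha:=\frac1{1+\gamma},\qquad
k:=\frac{1/4-\gamma}{1+\gamma},\qquad D:=\operatorname{diag}(I,(1+k)I).
\]
The state is carried over between epochs, and there is no inner stopping test. Algorithm~\ref{alg:main} makes $2nJ+2$ full calls.

\begin{algorithm}[ht]
\caption{Damped extragradient with a corrected center}\label{alg:main}
\begin{algorithmic}[1]
\Require $z_{\rm in}\in\Z$; epoch length $n$; number of epochs $J$.
\State $z_0=\Pi_\Z(z_{\rm in}-F(z_{\rm in}))$,\quad $\xi_0=z_{\rm in}-F(z_{\rm in})-z_0$,\quad $v_0=0$,\quad $\zeta_0=z_0$,\quad $p_0=c(z_0)$.
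\For{$j=0,\ldots,J-1$}
\State $u=\zeta_j-(p_j,0)$.
\For{$t=0,\ldots,n-1$}
\State $\tilde z=\Pi_\Z\bigl(z_t-T_u(z_t)-\xi_t-(0,v_t)\bigr)$.
\State $z_{t+1}=\Pi_\Z\bigl((I+DM)^{-1}[z_t-(0,\alpha v_t)-D(B(\tilde z)-Mu)]\bigr)$.\label{line:corr}
\State $\xi_{t+1}=D^{-1}\bigl(z_t-z_{t+1}-(0,\alpha v_t)\bigr)-B(\tilde z)-M(z_{t+1}-u)$.\label{line:normal}
\State $v_{t+1}=\alpha v_t+k\bigl(T_u(z_{t+1})+\xi_{t+1}\bigr)_y$.
\EndFor
\State $\zeta_{j+1}=\zeta_j-M^{-1}\frac1n\sum_{t=1}^n(F(z_t)+\xi_t)$,\quad $p_{j+1}=\frac1n\sum_{t=1}^nc(z_t)$.
\State $(z_0,\xi_0,v_0)\gets(z_n,\xi_n,v_n)$.
\EndFor
\Ensure $z_{\rm out}=\Pi_\Z(\zeta_J)$.
\end{algorithmic}
\end{algorithm}

If $s$ is the point projected in line~\ref{line:corr}, then $\xi_{t+1}=D^{-1}(I+DM)(s-z_{t+1})$. The matrix here acts as a positive scalar on each block, and $\Z$ is a product. Hence $\xi_{t+1}\in N_\Z(z_{t+1})$, so every iterate is a state.

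\subsection{Convergence analysis at a fixed center}

Fix $u$ and write $G=G_u$ and $\hat z=\hat z(u)$. For a state $w$, define the residuals
\[
R=(P,S):=T_u(z)+\xi,\qquad U=(P,Q):=R+(0,v),
\]
and the scalars
\begin{gather*}
g:=G(z)-G(\hat z),\qquad \Gamma:=g+\ip P{x-\hat x},\qquad \pi:=\ip R{z-\hat z},\\
H:=\tfrac12\norm U^2+\tfrac14g,\qquad \N=\N_u(w):=\norm U^2+\norm v^2+\Gamma .
\end{gather*}
The energy $H$ will decrease along the iteration, and $\N$ measures the error of the state.

\begin{lemma}\label{lem:energy}
Every state satisfies
\begin{gather}
\tfrac25\norm{z-\hat z}_\tau^2\le\Gamma\le\pi,\qquad
\norm{z-\hat z}_\tau^2\le2\pi,\qquad
\norm{c(z)-c(\hat z)}^2\le8L\pi,\label{eq:pi}\\
\tfrac18(\norm U^2+\Gamma)\le H\le\norm U^2+\Gamma .\label{eq:H}
\end{gather}
\end{lemma}
\begin{proof}
The saddle property, the curvature of $G$, and the normal-cone conditions give
\begin{align*}
G(\hat z)+\tfrac\tau2\norm{y-\hat y}^2\le G(\hat x,y)
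&\le G(z)+\ip P{x-\hat x}-\tfrac{1-L}2\norm{x-\hat x}^2,\\
G(\hat z)\ge G(x,\hat y)&\ge G(z)-\ip S{y-\hat y}.
\end{align*}
These prove the two bounds on $\Gamma$. Monotonicity of $N_\Z$ gives $\pi\ge\ip{T_u(z)-T_u(\hat z)}{z-\hat z}$. The rest of~\eqref{eq:pi} then follows from~\eqref{eq:Tmono} and~\eqref{eq:defect}. Finally,
\[
|\ip P{x-\hat x}|\le\tfrac54\norm P^2+\tfrac15\norm{x-\hat x}^2\le\tfrac54\norm U^2+\tfrac12\Gamma,
\]
and $H=\frac12\norm U^2+\frac14\Gamma-\frac14\ip P{x-\hat x}$. This proves~\eqref{eq:H}.
\end{proof}

For one inner step, a superscript $+$ marks the new value and $\Delta$ marks the increment.

\begin{lemma}\label{lem:descent}
Each inner step satisfies
\begin{gather}
\Delta v=\tfrac14S^+-\gamma Q^+,\qquad
\Delta z=-U^+-e\quad\text{with}\quad\norm e\le\tfrac1{50}\norm{\Delta U},\label{eq:dyn}\\
\Delta H\le-\tfrac\gamma2\norm{\Delta z}^2-\tfrac14\norm{\Delta U}^2 .\label{eq:descent}
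\end{gather}
\end{lemma}
\begin{proof}
The first identity is $v^+=\alpha v+kS^+$ rearranged. The same update gives $U^+=DR^++(0,\alpha v)$. Line~\ref{line:normal} therefore yields $\Delta z=-U^+-e$ with $e=D(B(\tilde z)-B(z^+))$. Since $\tilde z=\Pi_\Z(z-U)$ and $z^+\in\Z$,
\[
\norm e\le\tfrac54L\norm{\tilde z-z^+}\le\tfrac54L\norm{z-U-z^+}
\le\tfrac1{80}(\norm{\Delta U}+\norm e).
\]
This proves~\eqref{eq:dyn}.

Next, compare $G(z)$ and $G(z^+)$ through the point $(x^+,y)$. Concavity in $x$, convexity in $y$, and the normal-cone conditions give
\[
\Delta g\le\ip{S^+}{\Delta y}-\ip P{\Delta x}.
\]
Also $\ip{\Delta R}{\Delta z}\ge(1-L)\norm{\Delta x}^2$ by~\eqref{eq:Tmono}. Using~\eqref{eq:dyn}, we find
\begin{align*}
\Delta\bigl(\tfrac12\norm U^2\bigr)
&=-\ip{\Delta R}{\Delta z}-\ip{\Delta v}{\Delta y}-\ip{\Delta U}e-\tfrac12\norm{\Delta U}^2\\
&\le-(1-L)\norm{\Delta x}^2-\tfrac14\ip{S^+}{\Delta y}+\gamma\ip{Q^+}{\Delta y}
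-\ip{\Delta U}e-\tfrac12\norm{\Delta U}^2 .
\end{align*}
The terms containing $S^+$ cancel in $\Delta H$. Substituting $Q^+=-\Delta y-e_y$ and $-P=\Delta x+e_x+\Delta P$ gives
\begin{align*}
\Delta H\le{}&-(\tfrac34-L)\norm{\Delta x}^2-\gamma\norm{\Delta y}^2-\tfrac12\norm{\Delta U}^2\\
&+\tfrac14\ip{e_x+\Delta P}{\Delta x}-\gamma\ip{e_y}{\Delta y}-\ip{\Delta U}e .
\end{align*}
The three terms in the last line are at most
\[
\tfrac15\norm{\Delta x}^2+\tfrac1{10}\norm{\Delta U}^2,\qquad
\tfrac\gamma2\norm{\Delta y}^2+\tfrac1{50}\norm{\Delta U}^2,\qquad
\tfrac1{50}\norm{\Delta U}^2,
\]
respectively. Adding them proves~\eqref{eq:descent}.
\end{proof}

We now sum over an epoch. The symbol $\avg$ denotes the average over $t=1,\ldots,n$. The dual norm weights the $y$-block by $1/\tau$, so it matters that the next lemma concerns the \emph{averaged} residual.

\begin{lemma}\label{lem:epoch}
There is an absolute constant $C_1$ such that, whenever $\gamma n\ge1$,
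\[
\N_n+\avg\pi_t+\norm{\avg R_t}_*^2\le\sigma\N_0,\qquad\text{where }\sigma:=\frac{C_1}{\gamma n}.
\]
\end{lemma}
\begin{proof}
Since $S=Q-v$, the first identity in~\eqref{eq:dyn} gives $v_t=\frac45v_{t-1}+\frac15(1-4\gamma)Q_t$. Hence
\begin{equation}\label{eq:filter}
\norm{v_t}^2\le\tfrac45\norm{v_{t-1}}^2+\tfrac15\norm{Q_t}^2 .
\end{equation}
For $s\le t$, the bounds~\eqref{eq:H} and~\eqref{eq:descent} give $\norm{U_t}^2+\Gamma_t\le8H_s\le8\N_s$. Induction in~\eqref{eq:filter} gives $\norm{v_t}^2\le8\N_s$. Therefore
\begin{equation}\label{eq:stable}
\N_t\le16\N_s\qquad(s\le t).
\end{equation}
Sum~\eqref{eq:descent}, use $H_n\ge0$ and~\eqref{eq:dyn}, and then sum~\eqref{eq:filter}. The result is
\begin{equation}\label{eq:sums}
\sum_{t=1}^n\bigl(\norm{z_t-z_{t-1}}^2+\norm{U_t}^2\bigr)+\sum_{t=0}^n\norm{v_t}^2\lesssim\N_0/\gamma .
\end{equation}

To bound $\pi_t$, rewrite~\eqref{eq:dyn} as
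\begin{equation}\label{eq:S}
S_t=4(v_t-v_{t-1})+\tfrac12\sqrt\tau\,Q_t .
\end{equation}
It follows that $\pi_t\le4\ip{v_t-v_{t-1}}{y_t-\hat y}+\norm{U_t}\norm{z_t-\hat z}_\tau$. By~\eqref{eq:pi}, the last product is at most $\norm{U_t}^2+\pi_t/2$. Summation by parts now gives
\[
\sum_{t=1}^n\pi_t\le2\sum_{t=1}^n\norm{U_t}^2
+8\Bigl(\ip{v_n}{y_n-\hat y}-\ip{v_0}{y_0-\hat y}-\sum_{t=1}^n\ip{v_{t-1}}{y_t-y_{t-1}}\Bigr).
\]
For the boundary terms, \eqref{eq:pi} and~\eqref{eq:stable} give $\norm{v_t}\norm{y_t-\hat y}\lesssim\N_t/\sqrt\tau\lesssim\N_0/\gamma$. The two sums on the right are bounded by~\eqref{eq:sums}. Thus $\avg\pi_t\lesssim\N_0/(\gamma n)$.

Since $\Gamma_t\le\pi_t$, we also have $\avg\N_t\lesssim\N_0/(\gamma n)$, and~\eqref{eq:stable} gives $\N_n\le16\avg\N_t$. Finally, averaging~\eqref{eq:S} shows that
\[
\frac{\norm{\avg S_t}}{\sqrt\tau}\le\frac{\norm{v_n-v_0}}{2\gamma n}+\frac12\norm{\avg Q_t}.
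\]
Together with~\eqref{eq:stable}, \eqref{eq:sums} and $\gamma n\ge1$, this yields $\norm{\avg R_t}_*^2\lesssim\N_0/(\gamma n)$.
\end{proof}

\subsection{Moving the center}

\begin{lemma}\label{lem:move}
For every state $w$ and all centers $u,u'$, we have $\N_{u'}(w)\lesssim\N_u(w)+\norm{u'-u}_\tau^2$.
\end{lemma}
\begin{proof}
Put $h=u'-u$, and let primes mark quantities at the center $u'$. Then $U'=U-Mh$, so $\norm{U'}\le\norm U+\norm h_\tau$. The difference $G_{u'}-G_u$ is the affine function $a(z)=\ip{h_x}x-\tau\ip{h_y}y+\text{const}$. The new saddle value satisfies
\[
G_{u'}(\hat z')\ge\min_{y\in\Y}G_{u'}(\hat x,y)\ge G_u(\hat z)+a(\hat z)-\tfrac\tau2\norm{h_y}^2,
\]
because $G_u(\hat x,y)\ge G_u(\hat z)+\frac\tau2\norm{y-\hat y}^2$. Hence
\[
g'\le g+\norm h_\tau\norm{z-\hat z}_\tau+\tfrac12\norm h_\tau^2 .
\]
Since $g\le4H$, Lemma~\ref{lem:energy} gives $H'\lesssim\N_u(w)+\norm h_\tau^2$. By~\eqref{eq:H}, $\N_{u'}(w)\le8H'+\norm v^2$, which proves the claim.
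\end{proof}

For epoch $j$, with center $u_j$ and starting state $w_{j,0}$, define
\[
\rho_j:=\norm{\zeta_j-\hat z(u_j)}_\tau,\qquad
E_j:=\sigma\N_{u_j}(w_{j,0})+\norm{c(\hat z(u_j))-p_j}^2 .
\]
The quantity $E_j$ combines the error of the inner iteration with the error of the defect estimate.

\begin{lemma}\label{lem:outer}
There is an absolute constant $C_2\ge1$ such that, whenever $\gamma n\ge1$,
\begin{align}
\norm{\zeta_{j+1}-z^\star}_\tau^2&\le(1-\tfrac23\mu)\norm{\zeta_j-z^\star}_\tau^2-\tfrac14\rho_j^2+23E_j,\label{eq:outer1}\\
E_{j+1}&\le C_2(L+\sigma)(\rho_j^2+E_j).\label{eq:outer2}
\end{align}
\end{lemma}
\begin{proof}
Drop the index $j$ and write $c_t=c(z_t)$, $\hat c=c(\hat z)$ and $F_t=F(z_t)+\xi_t$. By Lemma~\ref{lem:epoch}, each of $\N_n$, $\avg\pi_t$ and $\norm{\avg R_t}_*^2$ is at most $\sigma\N_0\le E$. Then~\eqref{eq:pi} gives
\begin{equation}\label{eq:facts}
\avg\norm{z_t-\hat z}_\tau^2\le2E,\qquad
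\avg\norm{c_t-\hat c}^2\le8LE,\qquad
\avg\norm{c_t-p}^2\le2E .
\end{equation}
For the last bound we used $\avg\norm{c_t-p}^2\le16L\sigma\N_0+2\norm{\hat c-p}^2$.

By~\eqref{eq:split}, $F_t=R_t+M(\zeta-z_t)+(c_t-p,0)$. Thus $\bar F:=\avg F_t$ can be written as
\begin{equation}\label{eq:Fbar}
\bar F=M(\zeta-\hat z)+r,\qquad \norm r_*\le(1+2\sqrt2)\sqrt E\le4\sqrt E .
\end{equation}
The same identity and Young's inequality give
\begin{align*}
\ip{F_t}{z_t-\hat z}
&\le\pi_t+\rho\norm{z_t-\hat z}_\tau-\norm{z_t-\hat z}_\tau^2+\ip{c_t-p}{x_t-\hat x}\\
&\le\pi_t+\tfrac14\rho^2+\tfrac12\norm{c_t-p}^2+\tfrac12\norm{z_t-\hat z}_\tau^2 .
\end{align*}
Therefore $\avg\ip{F_t}{z_t-\hat z}\le\rho^2/4+3E$.

Now expand the anchor update, using $\zeta-z^\star=(z_t-z^\star)+(\zeta-\hat z)-(z_t-\hat z)$:
\begin{align*}
\norm{\zeta^+-z^\star}_\tau^2-\norm{\zeta-z^\star}_\tau^2
={}&-2\avg\ip{F_t}{z_t-z^\star}+2\avg\ip{F_t}{z_t-\hat z}\\
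&+\norm{\bar F}_*^2-2\ip{\bar F}{\zeta-\hat z}.
\end{align*}
By~\eqref{eq:Fbar}, the last line equals $\norm r_*^2-\rho^2$. By~\eqref{eq:problem} and~\eqref{eq:mono}, $\ip{F_t}{z_t-z^\star}\ge\mu\norm{z_t-z^\star}_\tau^2$. The right side is therefore at most
\[
-2\mu\avg\norm{z_t-z^\star}_\tau^2-\tfrac12\rho^2+22E .
\]
The triangle inequality and~\eqref{eq:facts} give $\avg\norm{z_t-z^\star}_\tau^2\ge\frac13\norm{\zeta-z^\star}_\tau^2-\rho^2-2E$. Since $\mu\le1/100$, we obtain~\eqref{eq:outer1}.

For~\eqref{eq:outer2}, the bounds~\eqref{eq:facts} and~\eqref{eq:Fbar} imply
\[
\norm{u^+-u}_\tau\le\norm{\bar F}_*+\norm{\avg c_t-p}\le\rho+6\sqrt E .
\]
Lemma~\ref{lem:move} then gives $\sigma\N_{u^+}(w_n)\lesssim\sigma(\rho^2+E)$. Lemma~\ref{lem:sens} and~\eqref{eq:facts} give
\[
\norm{c(\hat z(u^+))-p^+}\le\norm{c(\hat z(u^+))-\hat c}+\norm{\hat c-\avg c_t}
\le3\sqrt L\,(\rho+6\sqrt E)+\sqrt{8LE}.
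\]
Squaring this inequality and adding the previous bound proves~\eqref{eq:outer2}.
\end{proof}

\subsection{Complexity result}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. There are absolute constants $L_0>0$ and $n_0\ge8$ with the following property. Rescale the game so that $L=L_0$, and run Algorithm~\ref{alg:main} with $n=\lceil n_0/\sqrt\tau\rceil$. Then, in the rescaled units,
\begin{equation}\label{eq:rate}
\norm{z_{\rm out}-z^\star}^2\lesssim\tau^{-2}(1-\tfrac23\mu)^J\norm{z_{\rm in}-z^\star}^2 .
\end{equation}
In particular, the number of full calls needed to reach~\eqref{eq:goal} is
\[
O\Bigl(\frac L{\sqrt{\mu\nu}}\log\frac{2\mu}{\nu\eps}\Bigr).
\]
\end{theorem}
\begin{proof}
The constants $C_1$ and $C_2$ are valid for all $L\le1/100$ and all $n\ge1/\gamma$. We may therefore choose $L_0=1/(400C_2)$ and $n_0=\max\{8,3200C_1C_2\}$. Then $\gamma n\ge1$ and $C_2(L+\sigma)\le1/200$.

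Let $V_j:=\norm{\zeta_j-z^\star}_\tau^2+50E_j$. Adding $50$ times~\eqref{eq:outer2} to~\eqref{eq:outer1} gives
\[
V_{j+1}\le(1-\tfrac23\mu)\norm{\zeta_j-z^\star}_\tau^2+24E_j\le(1-\tfrac23\mu)V_j .
\]

It remains to bound $V_0$. Put $d_0=\norm{z_{\rm in}-z^\star}$. Since $z^\star=\Pi_\Z(z^\star-F(z^\star))$, the initial projection gives $\norm{z_0-z^\star}\le(1+2L)d_0$. By~\eqref{eq:split}, the first state has
\[
U_0=R_0=F(z_0)+\xi_0=z_{\rm in}-z_0+F(z_0)-F(z_{\rm in}),
\]
so $\norm{R_0}\le3d_0$. By~\eqref{eq:pi}, $\pi_0\le\norm{R_0}_*\sqrt{2\pi_0}$, and hence $\pi_0\le18d_0^2/\tau$. Also $\Gamma_0\le\pi_0$ and $\norm{c(\hat z(u_0))-p_0}^2\le8L\pi_0$. Thus $V_0\lesssim d_0^2/\tau$.

Since $\norm{z_{\rm out}-z^\star}^2\le V_J/\tau$, we obtain~\eqref{eq:rate}. In scale-free terms, it suffices to take $J=O((L/\mu)\log(2/(\tau\eps)))$ epochs. Each epoch costs $O(\sqrt{\mu/\nu})$ calls.
\end{proof}

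\begin{remark}
The defect need not be small: its Lipschitz constant may be of order $L$. The factor $L$ in~\eqref{eq:outer2} is small only because the proximal weight is a large constant multiple of the original $L$. We have not tried to optimize the constants.
\end{remark}

\section{A recursive method using only own gradients}\label{sec:rec}

Algorithm~\ref{alg:main} evaluates $\nabla_xf$, which is not part of $F$. We now use the zero-sum game only in the analysis. The defect inequality shows that a proximal step of the true game is close to a gradient step on a convex function. The error is small enough to permit acceleration over a limited range of scales, and we apply this recursively.

Fix $K\ge2$ and rescale the game so that $L=1/(50K)^2$. For $\lambda\in(0,1]$, let $\mathcal J_\lambda(u)$ be the unique solution of
\[
0\in F(z)+M_\lambda(z-u)+N_\Z(z).
\]
By monotonicity, $\mathcal J_\lambda$ is nonexpansive in $\norm\cdot_\lambda$. By definition,
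\begin{equation}\label{eq:link}
z=\mathcal J_\lambda(u)\quad\Longrightarrow\quad z=\hat z_\lambda\bigl(u-(c(z),0)\bigr).
\end{equation}
Algorithm~\ref{alg:rec} halves the distance to $\mathcal J_\lambda(u)$. Its parameters are
\[
q:=K^{-1/2},\qquad\theta:=\frac1{50K^2},\qquad
t_K:=\lceil4\sqrt K\log(20K)\rceil,\qquad
u(\eta):=\Bigl(u_x,\frac{u_y+(K-1)\eta}K\Bigr).
\]

\begin{algorithm}[ht]
\caption{$\mathrm{Halve}(\lambda,u,z_0)$}\label{alg:rec}
\begin{algorithmic}[1]
\If{$\lambda\ge1/K$}
\State \Return $\Pi_\Z\bigl(u-M_\lambda^{-1}F(\Pi_\Z(z_0))\bigr)$.
\EndIf
\State $a_0=b_0=y_0$.
\For{$t=0,\ldots,t_K$}
\State $\eta_t=(a_t+qb_t)/(1+q)$,\quad $z'=(x_0,\eta_t)$.
\State Repeat $\lceil\log_2(1/\theta)\rceil$ times: $z'\gets\mathrm{Halve}(K\lambda,u(\eta_t),z')$.
\State $a_{t+1}=y'$,\quad $b_{t+1}=(1-q)b_t+q\eta_t+(y'-\eta_t)/q$.
\EndFor
\State \Return $z'$.
\end{algorithmic}
\end{algorithm}

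\subsection{Convergence analysis}

\begin{lemma}\label{lem:nearly}
Let $\lambda<1/K$ and $\Lambda=K\lambda$. Put $z^\circ=\mathcal J_\lambda(u)$ and $z(\eta)=(x(\eta),y(\eta))=\mathcal J_\Lambda(u(\eta))$. There is a $1$-smooth, $1/K$-strongly convex function $\psi$ on $\R^{d_y}$ with minimizer $y^\circ$ such that, for all $\eta$,
\[
\norm{z(\eta)-z^\circ}_\Lambda\le\sqrt\Lambda\,\norm{\eta-y^\circ},\qquad
\norm{y(\eta)-(\eta-\nabla\psi(\eta))}\le4\sqrt L\,\norm{\eta-y^\circ}.
\]
\end{lemma}
\begin{proof}
We have $\Lambda(y-u(\eta)_y)=\lambda(y-u_y)+(\Lambda-\lambda)(y-\eta)$, so $z(y^\circ)=z^\circ$. The first bound follows from nonexpansiveness of $\mathcal J_\Lambda$.

Let $c^\circ=c(z^\circ)$ and $u^\circ=u-(c^\circ,0)$. With $G$ taken at weight $\lambda$, define
\[
d(y):=\max_{x\in\X}G_{u^\circ}(x,y),\qquad
\psi(\eta):=\min_{y\in\Y}\Bigl\{\frac{d(y)}{\Lambda-\lambda}+\frac12\norm{y-\eta}^2\Bigr\}.
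\]
The function $d$ is $\lambda$-strongly convex, and by~\eqref{eq:link} its minimizer on $\Y$ is $y^\circ$. Thus $\psi$ is the Moreau envelope of a $1/(K-1)$-strongly convex function. It is $1$-smooth and $1/K$-strongly convex, with minimizer $y^\circ$. Its proximal point $\eta-\nabla\psi(\eta)$ is the $y$-block of $\hat z_\Lambda(u(\eta)-(c^\circ,0))$.

Put $h=c(z(\eta))-c^\circ$. By~\eqref{eq:link}, both $z(\eta)$ and $z^\circ=z(y^\circ)$ are saddle points at weight $\Lambda$. Their centers differ by $(-h,(1-1/K)(\eta-y^\circ))$. Lemma~\ref{lem:sens} gives
\[
\norm h^2\le9L\bigl(\norm h^2+\Lambda\norm{\eta-y^\circ}^2\bigr),
\qquad\text{so}\qquad\norm h^2\le10L\Lambda\norm{\eta-y^\circ}^2 .
\]
The centers of $z(\eta)$ and $\hat z_\Lambda(u(\eta)-(c^\circ,0))$ differ by $(-h,0)$. By Lemma~\ref{lem:sens} again, their $y$-blocks are at distance at most $\norm h/((1-L)\sqrt\Lambda)\le4\sqrt L\norm{\eta-y^\circ}$.
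\end{proof}

\begin{lemma}\label{lem:halve}
For all $\lambda\in(0,1]$, $u$ and $z_0$, the output $z'$ of $\mathrm{Halve}(\lambda,u,z_0)$ lies in $\Z$ and satisfies
\[
\norm{z'-\mathcal J_\lambda(u)}_\lambda\le\tfrac12\norm{z_0-\mathcal J_\lambda(u)}_\lambda .
\]
It uses at most $\lambda^{-1/2}(C\log^2K)^{\log(1/\lambda)/\log K}$ $F$-calls, where $C$ is absolute.
\end{lemma}
\begin{proof}
Suppose $\lambda\ge1/K$. The map that is applied to $z_0$ fixes $\mathcal J_\lambda(u)$ and is $(2L/\lambda)$-Lipschitz in $\norm\cdot_\lambda$. Since $2LK\le1/2$, the claim holds with one call.

Now let $\lambda<1/K$, and assume the claim at weight $\Lambda=K\lambda$. Use the notation of Lemma~\ref{lem:nearly}, and put $d_0=\norm{z_0-z^\circ}_\lambda/\sqrt\lambda$. Then $\norm{y_0-y^\circ}\le d_0$ and $\norm{x_0-x^\circ}\le\sqrt\Lambda\,d_0$. After the recursive calls at step $t$,
\begin{equation}\label{eq:inner}
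\norm{z'-z(\eta_t)}_\Lambda\le\theta\norm{(x_0,\eta_t)-z(\eta_t)}_\Lambda
\le\theta\sqrt\Lambda\,\bigl(d_0+2\norm{\eta_t-y^\circ}\bigr).
\end{equation}
Hence $y'=\eta_t-\nabla\psi(\eta_t)+e_t$, where
\[
\norm{e_t}\le(4\sqrt L+2\theta)\norm{\eta_t-y^\circ}+\theta d_0
\le\frac3{25K}\norm{\eta_t-y^\circ}+\theta d_0 .
\]

The loop is therefore Nesterov's method~\cite{nesterov} for $\psi$, with errors $e_t$. Its usual potential is
\[
r_t^2:=\psi(a_t)-\psi(y^\circ)+\tfrac{q^2}2\norm{b_t-y^\circ}^2 .
\]
If $e_t=0$, then $r_{t+1}^2\le(1-q)r_t^2$. To see this, write $s=\nabla\psi(\eta_t)$ and add the inequalities
\begin{align*}
\psi(a_{t+1})&\le\psi(\eta_t)-\tfrac12\norm s^2,\\
\psi(\eta_t)&\le(1-q)\psi(a_t)+q\psi(y^\circ)+\ip s{\eta_t-(1-q)a_t-qy^\circ}-\tfrac{q^3}2\norm{\eta_t-y^\circ}^2,\\
\tfrac{q^2}2\norm{b_{t+1}-y^\circ}^2&\le\tfrac{q^2(1-q)}2\norm{b_t-y^\circ}^2+\tfrac{q^3}2\norm{\eta_t-y^\circ}^2\\
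&\qquad-q\ip s{(1-q)b_t+q\eta_t-y^\circ}+\tfrac12\norm s^2 .
\end{align*}
The inner products cancel by the definition of $\eta_t$.

An error $e_t$ shifts $a_{t+1}$ by $e_t$ and $b_{t+1}$ by $e_t/q$. The function $\sqrt{\psi-\psi(y^\circ)}$ is $2^{-1/2}$-Lipschitz, because $\norm{\nabla\psi}^2\le2(\psi-\psi(y^\circ))$. So $r_{t+1}$ changes by at most $\norm{e_t}$. Moreover, $\eta_t$ is a convex combination of $a_t$ and $b_t$, which gives $\norm{\eta_t-y^\circ}\le\sqrt{2K}\,r_t$. Consequently,
\[
r_{t+1}\le(1-\tfrac q2)r_t+\norm{e_t}\le(1-\tfrac q4)r_t+\theta d_0 .
\]
Since $r_0\le d_0$, at $t=t_K$ we have $r_t\le(1/(20K)+4\theta\sqrt K)d_0$. By~\eqref{eq:inner} and Lemma~\ref{lem:nearly}, the output satisfies
\[
\frac{\norm{z'-z^\circ}_\lambda}{\sqrt\lambda}
\le\sqrt K\bigl(\theta d_0+2\sqrt{2K}\,r_t\bigr)
\le\Bigl(\frac1{50}+\frac{\sqrt2}{10}+\frac{8\sqrt2}{50}\Bigr)d_0\le\frac{d_0}2 .
\]

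Each level makes at most $C\sqrt K\log^2K$ recursive calls, and we may take $C\log^22\ge1$. The number $i$ of recursive levels satisfies $K^i\le1/\lambda$. This gives the stated count.
\end{proof}

\subsection{Complexity result}

\begin{theorem}\label{thm:rec}
Let Assumption~\ref{ass} hold, and put $\ell=2+\log(\mu/\nu)$. There is a deterministic method that reaches~\eqref{eq:goal} with at most
\[
\frac L{\sqrt{\mu\nu}}\;e^{O(\sqrt{\ell\log\ell})}\,\log\frac{2L}\mu\,\log\frac2\eps
\]
$F$-calls.
\end{theorem}
\begin{proof}
Take $K=\exp(\sqrt{\ell\log\ell})\ge2$ and rescale the game as above. The rescaled modulus is $\mu'=\mu/(2500K^2L)$, where $\mu$ and $L$ are the original constants.

Start from $\zeta_0=z_{\rm in}$. Obtain $\zeta_{j+1}$ by applying $\mathrm{Halve}(\tau,\zeta_j,\cdot)$ successively $\lceil\log_2(16/\mu')\rceil$ times, starting at $\zeta_j$. By~\eqref{eq:mono},
\[
\norm{\mathcal J_\tau(\zeta_j)-z^\star}_\tau\le\frac{\norm{\zeta_j-z^\star}_\tau}{1+\mu'},
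\]
and in particular $\norm{\zeta_j-\mathcal J_\tau(\zeta_j)}_\tau\le2\norm{\zeta_j-z^\star}_\tau$. Lemma~\ref{lem:halve} therefore gives
\[
\norm{\zeta_{j+1}-z^\star}_\tau\le\Bigl(\frac1{1+\mu'}+\frac{\mu'}8\Bigr)\norm{\zeta_j-z^\star}_\tau
\le\Bigl(1-\frac{\mu'}4\Bigr)\norm{\zeta_j-z^\star}_\tau .
\]
Thus $O(\log(2/(\tau\eps))/\mu')$ outer steps suffice. The total number of $F$-calls is at most a constant times
\[
\frac{K^2L}\mu\,\log\frac{KL}\mu\,\log\frac2{\tau\eps}\cdot\tau^{-1/2}(C\log^2K)^{\ell/\log K}.
\]
For our choice of $K$, each of $K^2$, $\log K$, $\ell$ and $(C\log^2K)^{\ell/\log K}$ is at most $e^{O(\sqrt{\ell\log\ell})}$.
\end{proof}

\section{Optimality and further guarantees}\label{sec:further}

We return to the original scale. The following lower bound is known~\cite{zhz,ibrahim}; we include the short argument for our accuracy criterion. A \emph{span method} starts at $0$. In each block, its queries and its output lie in the span of that block of the previous answers. Without constraints and with $z_{\rm in}=0$, both of our methods have this form. See~\cite{zhz} for the extension to general deterministic methods.

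\begin{proposition}\label{prop:lower}
Let $0<\nu\le\mu\le L/8$ and $T\ge1$. There is an unconstrained zero-sum game satisfying Assumption~\ref{ass} on which the output of every span method after $T$ full calls obeys
\[
\norm{z_{\rm out}-z^\star}^2\ge\tfrac12\exp\bigl(-16T\sqrt{\mu\nu}/L\bigr)\norm{z^\star}^2 .
\]
\end{proposition}
\begin{proof}
Let $s=L/4$, and let $q\in(0,1)$ solve $s^2(1-q)^2=\mu\nu q$. In dimension $d=2T$, define $(Wy)_i=y_i-y_{i+1}$ for $i<d$ and $(Wy)_d=\sqrt{1-q}\,y_d$. Then $\norm W\le2$. Set
\[
f(x,y)=\tfrac\nu2\norm y^2-\beta y_1+s\ip{Wy}x-\tfrac\mu2\norm x^2,\qquad A=-\nabla_xf,
\]
with $\beta=\nu q+s^2q(1-q)/\mu$. Substitution shows that $y_i^\star=q^i$ and $x^\star=sWy^\star/\mu$.

After $T$ calls, both blocks of the output are supported on the first $T$ coordinates. In each block of $z^\star$, the last $T$ coordinates have squared norm at least $q^{2T}$ times that of the first $T$. Hence $\norm{z_{\rm out}-z^\star}^2\ge\frac12q^{2T}\norm{z^\star}^2$. Finally, $1-q\le4\sqrt{\mu\nu}/L\le1/2$, so $q\ge\exp(-8\sqrt{\mu\nu}/L)$.
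\end{proof}

\begin{corollary}\label{cor:many}
Consider $N\ge2$ players with closed convex strategy sets and costs $f_1,\ldots,f_N$. Suppose that $F=(\nabla_if_i)_{i\le N}$ satisfies
\[
\ip{F(z)-F(z')}{z-z'}\ge\sum_{i=1}^N\mu_i\norm{z_i-z_i'}^2,\qquad L\ge\mu_1\ge\cdots\ge\mu_N>0,
\]
and that $(\nabla_if_i)_{i<N}$ and $\nabla f_N$ are $L$-Lipschitz. Then
\[
O\Bigl(\frac L{\sqrt{\mu_{N-1}\mu_N}}\log\frac{2\mu_{N-1}}{\mu_N\eps}\Bigr)
\]
full calls suffice for~\eqref{eq:goal}. If $\mu_{N-1}\le L/8$ and $\eps\le\mu_N/(2\mu_{N-1})$, this is optimal for span methods up to an absolute constant.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $y=z_N$, $f=f_N$, $\mu=\mu_{N-1}$ and $\nu=\mu_N$. For the lower bound, let the last two players play the game of Proposition~\ref{prop:lower}, and give each other player the cost $\frac{\mu_i}2\norm{z_i}^2$. In the stated range of $\eps$, both logarithms are $\Theta(\log(1/\eps))$.
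\end{proof}

When a modulus vanishes, we measure accuracy by $\operatorname{Gap}(z):=\max_{z'\in\Z}\ip{F(z)}{z-z'}$. Each cost is convex in its own variable, so this gap bounds the sum of the players' gains from unilateral deviations.

\begin{corollary}\label{cor:flat}
Let Assumption~\ref{ass} hold with $\nu=0$ and $\mu\ge0$, and let $\X,\Y$ have finite diameters $D_x,D_y$. Put
\[
\mu'=\max\{\mu,\eps/(4D_x^2)\},\qquad \nu'=\eps/(4D_y^2),
\]
and suppose $\nu'\le\mu'\le L$. Then a point with $\operatorname{Gap}(z)\le\eps$ can be found with
\[
\widetilde O\Bigl(\min\Bigl\{\frac{LD_y}{\sqrt{\mu\eps}},\ \frac{LD_xD_y}\eps\Bigr\}\Bigr)
\]
full calls. The hidden logarithm depends on $\eps$, $L$, $\mu$, the diameters and $\max_\Z\norm F$.
\end{corollary}
\begin{proof}
Add $(\mu'-\mu)(x-x_{\rm in})$ to $A$ and $\frac{\nu'}2\norm{y-y_{\rm in}}^2$ to $f$. The new game satisfies Assumption~\ref{ass} with constants $2L,\mu',\nu'$. At its equilibrium, the gap of the original game is at most $(\mu'-\mu)D_x^2+\nu'D_y^2\le\eps/2$. The gap is Lipschitz on $\Z$ with constant $\max_\Z\norm F+2L(D_x+D_y)$. Theorem~\ref{thm:main} therefore gives a point with gap at most $\eps$ in $\widetilde O(L/\sqrt{\mu'\nu'})$ calls.
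\end{proof}

\section{Conclusions}

With full gradients, smooth strongly monotone games have the same worst-case complexity as zero-sum games, and this complexity is set by the two smallest moduli. The reason is that monotonicity ties the non-zero-sum part of a game to the curvature of the weakest player's cost. A damped extragradient method dissipates exactly that curvature term, so it can carry the non-zero-sum part in its proximal center.

With own gradients only, we obtain the optimal exponents but lose logarithmic and subpolynomial factors. We do not know whether any such loss is necessary. Both methods also require the constants $L$, $\mu$ and $\nu$ as input.

\end{document}
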